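\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newtheorem*{thm}{Theorem}

\title{Spin(9) Averages of SU(N) Matrix Models:\\ Supercharges and States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric matrix model Hamiltonian $H$ is known to be the $\Spin(9)$
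average of a two-dimensional oscillator model, once that model has been modified
so that it is unbounded below. We obtain $H$ exactly from the unmodified,
supersymmetric model by averaging its supercharge against the spinor character.
Averaging a semibounded $m$-dimensional truncation of $H$ gives at most the
fraction $\sqrt{m+7}/4$ of the fermionic term, and this is sharp.
For $N\ge3$ we show that the $\Spin(9)$ sector with highest weight $\lambda$ has
spectrum $[0,\infty)$ if $\lambda_N+\lambda_{N+1}\le 2(N-1)$ and a gap otherwise.
We also find the leading size of the gap at large angular momentum.
\end{abstract}

\section{Introduction}

The supersymmetric matrix models with symmetry $\Spin(9)\times\SU(N)$ describe
regularized membranes and, conjecturally, M-theory \cite{dWHN,BFSS}.
Their Hamiltonian $H$ has spectrum $[0,\infty)$ \cite{dWLN} and, by the recent
preprint \cite{OAI1}, exactly one zero-energy state. No closed formula for that
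state is known, so exact relations to solvable models are of interest.

Hoppe, Lundholm and Trzetrzelewski \cite{HLT} found such a relation for the
oscillator model $H_D=\{Q_D,Q_D^\dagger\}$ of \cite{Hoppe3,octonionic}.
After rescaling, its $\Spin(9)$ average is $H$ with the fermionic term multiplied
by $\sqrt7/4$, an operator with discrete spectrum. To reach $H$ they replaced
$H_D$ by an operator $H_D'$ which is neither supersymmetric nor bounded below.
They also proposed that averaged oscillator states should carry information
on $H$.

Here we first remove the modification. In suitable units, the average of $Q_D$
against the spinor character is exactly a supercharge of $H$. This gives a
necessary and sufficient condition for zero energy in terms of $Q_D$, whereas the
sufficient condition of \cite{HLT} turns out to have no nonzero solution.
Next we determine how close the average of a semibounded truncation can come to
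$H$. Finally we average oscillator ground states. For $N\ge3$ they produce the
whole half-line in every $\Spin(9)$ sector which they reach. All other sectors have
a gap, whose asymptotic size we compute.

The last part is related to several recent papers. For $N=2$, sectors with purely
discrete spectrum were found in \cite{OAI2} and studied further in
\cite{BL,SZ,BIC}; the leading energy in one family of them is given in \cite{BIC}.
Asymptotic completeness for all $N$ is the subject of \cite{Qi}. From such a theorem
one could also read off which sectors contain scattering states of low energy,
but completeness alone does not locate eigenvalues. Our lower bounds apply to the
entire spectrum, and our proofs rely on none of these papers.
We borrow from \cite{OAI2} the use of the stabilizer of an escape direction.
Oscillator trial states in the valleys go back to \cite{dWLN} (see also
\cite{FGHHY}), and estimates by anticommutators with the supercharges to
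\cite{SS,HH}. The results are collected in Section~\ref{sec:result}.

\section{Group averaging}\label{sec:avg}

Let $U$ be a unitary representation of a compact Lie group $G$ on $\cH$, and let $dg$
be normalized Haar measure. For an irreducible representation $V_\lambda$
(a \emph{type}) with character $\mathrm{ch}_\lambda$, put
$$
 P_\lambda=\dim V_\lambda\int\overline{\mathrm{ch}_\lambda(g)}\,U(g)\,dg,\qquad
 [A]_\lambda=\dim V_\lambda\int\overline{\mathrm{ch}_\lambda(g)}\,
 U(g)AU(g)^{-1}dg .
$$
These project states and operators onto their components of type $\lambda$.
The trivial type gives the average $[A]_G$ used in \cite{HLT}. Note that
\begin{equation}\label{PA}
 P_\lambda A\Psi=[A]_\lambda\Psi\qquad\text{for invariant }\Psi .
\end{equation}
We regard an orthonormal basis of a copy of $V_\lambda$ in $\cH$ as one invariant
element of $\cH\otimes V_\lambda^*$, called a \emph{multiplet}. By Schur's lemma an
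invariant quadratic form has the same value on all unit vectors of the copy.

We shall also average states given on a slice. Let a compact Lie group $\cG$ act
orthogonally on a Euclidean space. Let $a\ne0$ have stabilizer $\cG_a$, and let
$\cN$ be the normal space to its orbit. Take a smooth $\cG_a$-equivariant function
$\phi$ on $\cN$, supported in $|\xi|\le\rho$, with values in a finite-dimensional
unitary $\cG$-module. For large $R$, the slice theorem at $a$, rescaled by $R$,
gives a unique smooth equivariant $\Psi$ with $\Psi(Ra+\xi)=\phi(\xi)$ for
$|\xi|\le\rho$ which vanishes off the orbit of this ball. Up to a smooth positive
factor, $\Psi$ is the average of $\phi$ viewed as a distribution on $Ra+\cN$.
We call it the \emph{average of $\phi$ at $Ra$}. We have
\begin{equation}\label{slice}
\begin{split}
 \int f&=v_R\big(1+O_\rho(R^{-1})\big)\int_{|\xi|\le\rho}f(Ra+\xi)\,d\xi,\\
 |\nabla_\perp\Psi(Ra+\xi)|&\le C_\rho R^{-1}\big(|\phi(\xi)|+|\nabla\phi(\xi)|\big).
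\end{split}
\end{equation}
Here $f\ge0$ is any invariant function supported on the orbit of the ball,
$v_R$ is a constant, and $\nabla_\perp$ is the gradient orthogonal to $\cN$.
The first formula holds because the Jacobian is a smooth function of $\xi/R$.
For the second, equivariance gives $R\nabla_{Za}\Psi=Z\phi-\nabla_{Z\xi}\Psi$ for
$Z$ in the Lie algebra of $\cG$. The vectors $Za$ span $\cN^\perp$, and the part of
the right side containing $\nabla_\perp\Psi$ can be absorbed for large $R$.

\section{The model and its group actions}

\subsection{Supercharges}

Let $\fg=\mathfrak{su}(N)\cong\R^n$ with bracket $[x,y]_A=f_{ABC}x_By_C$, where
$[T_A,T_B]=if_{ABC}T_C$ and $\tr T_AT_B=\frac12\delta_{AB}$. Write
$X=(x_1,\dots,x_9)\in\fg^9$, $p_{sA}=-i\partial_{sA}$, $F_{st}=[x_s,x_t]$ and
$F=(F_{st})_{s<t}$. The Hilbert space is $\cH=L^2(\fg^9)\otimes\cF$, where $\cF$ is
the irreducible module of
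$\{\theta_{\alpha A},\theta_{\beta B}\}=2\delta_{\alpha\beta}\delta_{AB}$.
With real symmetric $16\times16$ Clifford matrices $\gamma^s$,
$$
 H=-\Delta+V+H_F,\qquad V=|F|^2,\qquad H_F=\sum_tH_F^{(t)},
$$
where $H_F^{(t)}=\frac i2f_{ABC}x_{tC}\,\theta_A\gamma^t\theta_B$ (no sum over $t$).

For real weights $c_s$ and $d_{st}=d_{ts}$ define
$$
 Q^{c,d}_\alpha=\Big(\sum_sc_s\,p_{sA}\gamma^s
 +\sum_{s<t}d_{st}F_{stA}\gamma^{st}\Big)_{\alpha\beta}\theta_{\beta A}.
$$
For bosonic operators $D_i$ one has
\begin{equation}\label{cliff}
 (D_i\theta_i)^2=D_iD_i+\tfrac12[D_i,D_j]\theta_i\theta_j .
\end{equation}
The matrices $\gamma^s,\gamma^{st}$ are orthogonal for the trace product. For fixed
$s\ne t$ we have $[p_{sA},F_{stB}]=if_{ABC}x_{tC}$ and $\gamma^s\gamma^{st}=\gamma^t$.
Hence
\begin{equation}\label{square}
 \frac1{16}\sum_\alpha(Q_\alpha^{c,d})^2=\sum_sc_s^2p_s^2
 +\sum_{s<t}d_{st}^2|F_{st}|^2+\frac18\sum_{s\ne t}c_sd_{st}H_F^{(t)} .
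\end{equation}
The choice $c=d=1$ gives the supercharges $\cQ_\alpha$. For any family of sixteen
operators we abbreviate $\|Q\Psi\|^2=\frac1{16}\sum_\alpha\|Q_\alpha\Psi\|^2$.
Thus $\langle\Psi,H\Psi\rangle=\|\cQ\Psi\|^2$ on $C_0^\infty$, and $H$ is defined by
closing this form. On the gauge invariant subspace $\cH_{\rm phys}$ one has
$H=\cQ_\alpha^2$ for each $\alpha$ \cite{dWHN}.

From now on $G=\Spin(9)$. It acts on $x_s$ as a vector and on $\theta_\alpha$ and
$\cQ_\alpha$ as spinors, and it commutes with $H$ and with the gauge group.
As a $G$-module $\cF=\cF_1^{\otimes n}$, where $\cF_1=44\oplus84\oplus128$ has highest
weights
\begin{equation}\label{F1}
 (2,0,0,0),\qquad(1,1,1,0),\qquad(\tfrac32,\tfrac12,\tfrac12,\tfrac12).
\end{equation}
Types are labelled by $\lambda_1\ge\dots\ge\lambda_4\ge0$, all in
$\epsilon+\mathbb Z$ with $\epsilon\in\{0,\frac12\}$. We set $\lambda_i=0$ for $i>4$.
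Let $H_\lambda$ be the restriction of $H$ to $P_\lambda\cH_{\rm phys}$, and let
$\cH_{\rm inv}=P_0\cH_{\rm phys}$. Averaging preserves $C_0^\infty$, so the bottom of
the spectrum in a sector is approached by multiplets in $C_0^\infty$.

The model is defined in the same way when $\fg$ is a direct sum of algebras
$\mathfrak{su}(N_i)$, or zero. The rest of this section holds in that generality.

\subsection{Localized states}

For $\Psi\in C_0^\infty$ and real Lipschitz $\chi$ we have the IMS formula \cite{CFKS}
\begin{equation}\label{IMS}
 \|\cQ\chi\Psi\|^2=\int\chi^2\re\langle\Psi,H\Psi\rangle_{\cF}+|\nabla\chi|^2|\Psi|^2 .
\end{equation}
Let $\chi_Y$ be a fixed real bump function, scaled to the ball of radius $\rho$
around $Y$ and normalized in $L^2$. For $\|\Psi\|=1$,
\begin{equation}\label{IMS2}
 \int\|\chi_Y\Psi\|^2dY=1,\qquad
 \int\|\cQ\chi_Y\Psi\|^2dY=\|\cQ\Psi\|^2+C_0\rho^{-2}.
\end{equation}

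Let $\phi$ be normalized and supported in a ball of radius $\rho$. Let $\bar X$ and
$\bar p$ be the expectations of $X$ and $p$, and let $J_{st}$ be the hermitian
generators of $G$. Then, uniformly in the position of the ball,
\begin{align}
 \big(|\bar p|^2+V(\bar X)\big)^{1/2}&\le\|\cQ\phi\|+C\rho^2,\label{classH}\\
 \langle J_{st}\rangle&=\bar x_s\cdot\bar p_t-\bar x_t\cdot\bar p_s
 +O(1+\rho\|\cQ\phi\|).\label{classJ}
\end{align}
To see this, let
$O_\alpha=(v_{sA}\gamma^s+\sum_{s<t}\eta_{stA}\gamma^{st})_{\alpha\beta}\theta_{\beta A}$,
with a real affine vector field $v$ and a real constant $\eta$. By \eqref{cliff} and
its polarized form,
$$
 \tfrac1{16}\sum_\alpha O_\alpha^2=|v|^2+|\eta|^2,\qquad
 \tfrac1{32}\sum_\alpha\{\cQ_\alpha,O_\alpha\}=v\cdot p+\eta\cdot F+O(|\nabla v|).
$$
For constant $v$, the Cauchy--Schwarz inequality gives
$|\bar p|^2+|\langle F\rangle|^2\le\|\cQ\phi\|^2$. Since $F$ is quadratic,
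$\langle F\rangle=F(\bar X)+O(\rho^2)$, which proves \eqref{classH}.
Taking $\eta=0$ and for $v$ an infinitesimal rotation about $\bar X$ proves
\eqref{classJ}, because the fermionic part of $J_{st}$ is bounded.
All of this also holds for tuples of wavefunctions.

\subsection{Oscillators at commuting matrices}\label{sec:osc}

We need a variant of $H_D$ whose parameters are nine commuting matrices.
Let $\ft$ be the diagonal subalgebra and $0\ne a\in\ft^9$. The centralizer of $a$ is
$\fl=\fz\oplus\fl'$, with centre $\fz$ and semisimple part $\fl'$. Its orthogonal
complement $\fm$ is a sum of root planes $\fm_\nu$ with $a_\nu:=\nu(a)\in\R^9$ nonzero.
Accordingly $\cF=\cF_\fz\otimes\cF_{\fl'}\otimes\cF_\fm$.
Write an element of $\fm^9$ as $\zeta+w$, with $\zeta_\nu\in a_\nu\otimes\fm_\nu$ and
$w_\nu\in a_\nu^\perp\otimes\fm_\nu$. The $\zeta$ form the tangent space to the gauge
orbit of $a$.

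We have $F(a+\xi)=F^a+F(\xi)$, where $F^a_{st}=[a_s,\xi_t]-[a_t,\xi_s]$ depends only
on the component $w$ of $\xi$. Let $Q^a_\alpha$ consist of the terms of $\cQ_\alpha$
containing $p_w$ or $F^a$. As in \eqref{square},
$$
 h_a:=\tfrac1{16}\sum_\alpha(Q^a_\alpha)^2
 =\sum_\nu\big(-\Delta_{w_\nu}+|a_\nu|^2|w_\nu|^2
 +ia_{\nu s}\,\theta_{\nu1}\gamma^s\theta_{\nu2}\big).
$$
Each summand has sixteen bosonic oscillators. In an eigenbasis of
$a_{\nu s}\gamma^s$, its fermionic part is a sum of sixteen commuting terms with
eigenvalues $\pm|a_\nu|$. Thus $h_a$, acting on $L^2(dw)\otimes\cF_\fm$, has a unique
ground state $\Omega_a$, of energy zero, and a gap $2\min_\nu|a_\nu|$.

The factor of $\Omega_a$ belonging to $\nu$ is invariant under the $\Spin(8)$ fixing
$a_\nu$, since this group has no nontrivial one-dimensional representation.
It is also invariant under the maximal torus, since
$i\theta_{\alpha\nu1}\theta_{\alpha\nu2}$ takes each sign for eight values of $\alpha$.
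Hence $\Omega_a$ is invariant under the stabilizer $G_a$ and under the connected
group $L$ with Lie algebra $\fl$.

\section{The averaged supercharge}\label{sec:charge}

Let $q_\alpha=Q_\alpha^{c,d}$ with $c_8=c_9=1$, $d_{j8}=d_{j9}=1$ for $j\le7$, and all
other weights zero. The truncated supercharge is $Q_D=\frac12(q_8+iq_{16})$.
To check the normalization, let $\mathsf P$ project onto the spinor components $8$
and $16$. In the representation of \cite{octonionic}, $\mathsf P$ commutes with
$\gamma^8,\gamma^9$, and $\mathsf P\gamma^j\mathsf P=\mathsf P\gamma^{jk}\mathsf P=0$
for $j,k\le7$. So \eqref{cliff} gives
$$
 \{Q_D,Q_D^\dagger\}=p_8^2+p_9^2+\sum_{j\le7<t}|F_{jt}|^2
 +i\sum_{j\le7}f_{ABC}x_{jC}\,\theta_A\mathsf P\gamma^j\theta_B ,
$$
which is the operator $H_D=-\Delta_{89}+V_D+W_D$ of \cite{HLT}.

The operators $p_{sA}\theta_{\beta A}$ and $F_{stA}\theta_{\beta A}$ transform in
$$
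 9\otimes16=16\oplus128,\qquad 36\otimes16=16\oplus128\oplus432 .
$$
The spinor occurs once in each, as the image of
$$
 \iota_1u=\sum_se_s\otimes\gamma^su,\qquad
 \iota_2u=\sum_{s<t}(e_s\wedge e_t)\otimes\gamma^{ts}u .
$$
These tensors correspond to the two parts of $u_\alpha\cQ_\alpha$.
Each single summand of $\iota_1u$ has scalar product $u\cdot v$ with $\iota_1v$, while
$\iota_1u\cdot\iota_1v=9\,u\cdot v$. Its spinor component is therefore
$\frac19\iota_1u$. In the same way each summand of $\iota_2u$ has spinor component
$\frac1{36}\iota_2u$. Consequently
\begin{equation}\label{mean}
 [Q^{c,d}_\alpha]_{16}=Q_\alpha^{\bar c,\bar d},\qquad
 \bar c=\frac19\sum_sc_s,\quad\bar d=\frac1{36}\sum_{s<t}d_{st}.
\end{equation}
For $q_\alpha$ we get $\bar c=\frac29$ and $\bar d=\frac7{18}$.

Only two coefficients occur here, against three for the Hamiltonian, and two can be
absorbed in a choice of units. Let $S$ be the unitary dilation which sends
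$x_j\mapsto\frac{81}7x_j$ for $j\le7$ and $x_{8,9}\mapsto\frac29x_{8,9}$, and put
$\hat Q_D=SQ_DS^{-1}$. Its nonzero weights are $c_s=\frac92$ and $d_{st}=\frac{18}7$, so
\begin{equation}\label{exact}
 [\hat Q_D]_{16}=\tfrac12(\cQ_8+i\cQ_{16}),\qquad
 \big\{[\hat Q_D]_{16},[\hat Q_D]_{16}^\dagger\big\}=H\ \text{ on }\cH_{\rm phys}.
\end{equation}

For $\Psi\in\cH_{\rm inv}$, the map $u\mapsto u_\alpha\cQ_\alpha\Psi$ is equivariant on
the irreducible module $\mathbb C^{16}$. So it vanishes, as a map into distributions,
as soon as it vanishes on one nonzero vector. If $\Psi$ has finite energy, the map is a
multiple of an isometry. With \eqref{PA} we obtain
\begin{equation}\label{criterion}
 \|\cQ\Psi\|^2=2\|P_{16}\hat Q_D\Psi\|^2,\qquad
 H\Psi=0\iff P_{16}\hat Q_D\Psi=0 .
\end{equation}

The condition suggested in \cite{HLT} is $H_D'\Psi=0$, where
$H_D'=-\frac92\Delta_{89}+\frac{18}7V_D+\frac{36}7W_D$.
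An invariant solution would be annihilated by rotated copies $H'_{st}$ in which the
coordinates $s,t$ replace $8,9$. The Laplacians cancel in
$$
 H'_{12}+H'_{34}-H'_{13}-H'_{24}
 =-\tfrac{36}7\big(|F_{12}|^2+|F_{34}|^2-|F_{13}|^2-|F_{24}|^2\big)+\Xi(X),
$$
where $\Xi$ is a matrix linear in $X$. The determinant of the right side is a nonzero
polynomial, so $\Psi=0$.

\section{The averaged Hamiltonian}\label{sec:ham}

We now ask whether a better truncation could have worked with the ordinary average.
By an \emph{$m$-dimensional truncation} we mean an operator
\begin{equation}\label{trunc}
 h=K_{st}\,p_s\cdot p_t+\sum_{s<t,\ u<v}D_{st,uv}F_{st}\cdot F_{uv}
 +\tfrac i2f_{ABC}x_{sC}\,\theta_AB^s\theta_B ,
\end{equation}
where $K$, $D$ and the $B^s$ are real symmetric matrices and $K\ge0$ has rank $m \ge 1$.
Both $H_D$ and $H_D'$ are of this form with $m=2$. The modules $9$ and $36$ are
irreducible, and $9$ occurs once in $\mathrm{Sym}^2(16)=1\oplus9\oplus126$. Hence
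$$
 [h]_G=-\bar K\Delta+\bar DV+\bar BH_F,\quad
 \bar K=\frac{\tr K}9,\quad\bar D=\frac{\tr D}{36},\quad
 \bar B=\sum_t\frac{\tr B^t\gamma^t}{144}.
$$
If $\bar D>0$, a dilation turns this into a multiple of $-\Delta+V+\kappa H_F$, with
$\kappa=\bar B/\sqrt{\bar K\bar D}$.

Suppose that $h$ is bounded below on the physical states in $C_0^\infty$.
After a rotation $K$ is diagonal, with entries $K_s$. Write $D_{st}=D_{ts}$ for the
diagonal entries of $D$. Fix $t$ and take $a=e_t\otimes T$ with $T\in\ft$ regular.
Put $\omega_\nu=|\nu(T)|$. For $\cG=\SU(N)$ the stabilizer of $a$ is the torus, and
$\cN=\ft^9\oplus\{w\}$. Given $\sigma_s>0$, consider
$$
 \phi(\xi)=\chi(|\xi|)\exp\Big(-\frac R2\sum_\nu\sum_{s\ne t}
 \omega_\nu\sigma_s|w_{s\nu}|^2\Big)\eta_\pm .
$$
Here and below $\chi$ is a smooth cutoff, equal to $1$ near $0$ and to $0$ beyond $1$.
The vector $\eta_\pm$ is a ground state of $\pm H_F(a)$, which is torus invariant as in
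Section~\ref{sec:osc}. Let $\Psi$ be the average of $\phi$ at $Ra$.

On the slice, $F_{ts}=R[T,w_s]+O(1)$ and all other commutators are $O(1)$.
Products of different $w_s$ have mean zero. In $\eta_\pm$ the expectation of
$i\nu(T)\theta_{\alpha\nu1}\theta_{\beta\nu2}$ is $\mp\omega_\nu\gamma^t_{\alpha\beta}$.
Using \eqref{slice} and the Gaussian moments, we find
$$
 \lim_{R\to\infty}\frac{\langle\Psi,h\Psi\rangle}{R\|\Psi\|^2}
 =\sum_\nu\omega_\nu\Big(\sum_{s\ne t}\big(K_s\sigma_s+D_{st}/\sigma_s\big)
 \mp\tr B^t\gamma^t\Big).
$$
This must be nonnegative for both signs and all $\sigma_s$. Hence $D_{st}\ge0$ and
$|\tr B^t\gamma^t|\le2\sum_{s\ne t}\sqrt{K_sD_{st}}$. Moreover
$$
 \sum_{s<t}\big(\sqrt{K_s}+\sqrt{K_t}\big)^2=7\tr K+\Big(\sum_s\sqrt{K_s}\Big)^2
 \le(m+7)\tr K .
$$
Summing over $t$ and applying Cauchy--Schwarz gives
$144|\bar B|\le2\sqrt{(m+7)\tr K\tr D}$, that is,
\begin{equation}\label{kappa}
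 |\bar B|\le\tfrac14\sqrt{m+7}\,\sqrt{\bar K\bar D}.
\end{equation}

Equality holds for the nonnegative operator \eqref{square} with $c_s=1$ for $m$
indices, $c_s=0$ for the others, and $d_{st}=c_s+c_t$. Indeed, it has $\bar K=m/9$,
$\bar D=m(m+7)/36$ and $\bar B=m(m+7)/72$. For $m=1$ this is a system of harmonic
oscillators with $\kappa=1/\sqrt2$, which already exceeds the value $\sqrt7/4$ of $H_D$.

\section{The averaged states}

\subsection{Admissible types}\label{sec:types}

Let $\cK_r=(L^2(\R^9)\otimes\cF_1)^{\otimes r}$, and call a type \emph{$r$-admissible}
if it occurs in $\cK_r$. Let $\Gamma_r\subset G$ be the subgroup fixing $\min(r,9)$
basis vectors. Almost every point of $\R^{9r}$ has a stabilizer conjugate to
$\Gamma_r$. Frobenius reciprocity on the orbits therefore gives
\begin{equation}\label{frob}
 V_\lambda\subset\cK_r\otimes V_\mu\iff
 (\cF_1^{\otimes r}\otimes V_\mu\otimes V_\lambda^*)^{\Gamma_r}\ne0 .
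\end{equation}
The trivial type is always admissible, since the $44$ has a $\Spin(8)$ invariant
vector. We claim that for $r\ge2$,
\begin{equation}\label{adm}
 \lambda\text{ is $r$-admissible}\iff\lambda_{r+1}+\lambda_{r+2}\le2r .
\end{equation}

We use two standard facts \cite{GW}. A tensor product contains the type whose highest
weight is the sum of those of the factors. The restriction of $\lambda$ from
$\Spin(d)$ to $\Spin(d-1)$ contains exactly the $\lambda'$ with entries in
$\epsilon+\mathbb Z$ and $\lambda_1\ge\lambda_1'\ge\lambda_2\ge\lambda_2'\ge\dots$,
where the last entry of the chain is taken in absolute value.

Let $r=2$ or $3$. The first two entries of any $\Gamma_r$-type in $V_\lambda$ add up to
at least $\lambda_{r+1}+\lambda_{r+2}$. By \eqref{F1}, those of any weight of
$\cF_1^{\otimes r}$ add up to at most $2r$. This proves necessity.
For sufficiency we distinguish three cases.
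\begin{itemize}
\item For $r=2$, $V_\lambda$ contains the $\Spin(7)$ type
$(\lambda_3,\lambda_4,\epsilon)$. The module $\cF_1$ contains $(0,0,0)$, $(1,0,0)$,
$(2,0,0)$, $(1,1,0)$, $(\frac12,\frac12,\frac12)$ and $(\frac32,\frac12,\frac12)$.
If $\lambda_3+\lambda_4\le4$, then $(\lambda_3,\lambda_4,\epsilon)$ is a sum of two of
these.
\item For $r=3$, the same six weights occur in $\cF_1$ as $\Spin(6)$ types, and
$V_\lambda$ contains $(\lambda_4,\epsilon,\epsilon)$. This is a sum of three of them if
$\lambda_4\le6$.
\item For $r\ge4$, both $V_\lambda$ and $\cF_1^{\otimes r}$ contain the $\Spin(5)$ type
$(\epsilon,\epsilon)$.
\end{itemize}

\subsection{Spectrum of the admissible types}\label{sec:weyl}

Take $\cG=\SU(N)\times G$. In the notation of Section~\ref{sec:osc}, suppose that $a$
has stabilizer $L\times\Gamma_k$, where $k=\dim\fz$. Suppose also that the model for
$\fl'$, with supercharges $Q'$, has a physical multiplet in $C_0^\infty$ of type $\mu$
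and energy $E$, and that $V_\lambda\subset\cK_k\otimes V_\mu$. We claim that
\begin{equation}\label{upper}
 \inf\spec_{\rm ess}H_\lambda\le E .
\end{equation}
By \eqref{frob} we can form from this multiplet an $L\times\Gamma_k$ equivariant
function $f\ne0$ on $(\fl')^9$, with values in
$\cF_\fz\otimes\cF_{\fl'}\otimes V_\lambda^*$ and with $\|Q'f\|^2=E\|f\|^2$.
The slice consists of the points $b+y+w$, where $y\in(\fl')^9$ and $b\in\fz^9$ is
orthogonal to $\mathfrak{so}(9)a$. Let $\Psi$ be the average at $Ra$ of
$$
 \phi=\chi(|b|/\rho)\,f(y)\,\chi(|w|)\,\Omega_{Ra}(w).
$$
It is a physical multiplet of type $\lambda$. Normalize $\phi$. Then
$\|\nabla\phi\|=O(R^{1/2})$, $\||w|\phi\|=O(R^{-1/2})$,
$\|\nabla_b\phi\|=O(\rho^{-1})$, and $Q^{Ra}\phi$ is exponentially small.
On the slice $F=F^{Ra}+F(y)+O_\rho(|w|)$. Hence \eqref{slice} gives
\begin{equation}\label{quasi}
 \|\cQ\Psi\|/\|\Psi\|\le\sqrt E+C\rho^{-1}+C_\rho R^{-1/2}.
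\end{equation}
The supports move to infinity with $R$, so \eqref{upper} follows.

Now let $N\ge3$ and let $\lambda$ be $(N-1)$-admissible. Regard $a$ as $N$ points in
$\R^9$ with sum zero. Choose them to span a subspace of dimension $\min(N-1,9)$ and to
have nonzero, pairwise different mutual distances. The rotation in any element of
$\cG_a$ permutes the points isometrically. As $N\ge3$, it fixes each of them.
So the construction applies with $\fl=\ft$, $\mu=0$ and $E=0$.

On the slice $X/|X|=a/|a|+O_\rho(R^{-1})$, so the radial derivative $\partial_r\Psi$
also obeys the bound \eqref{quasi} with $E=0$. Letting $R\to\infty$ and then
$\rho\to\infty$, we get normalized multiplets for which $\cQ\Psi$, $\partial_r\Psi$ and
$\Psi/|X|$ tend to zero. For $\tau\ge0$,
$$
 (H-\tau^2)e^{i\tau|X|}\Psi=e^{i\tau|X|}
 \Big(H\Psi-2i\tau\partial_r\Psi-i\tau\frac{9n-1}{|X|}\Psi\Big).
$$
Multiplication by $e^{-i\tau|X|}$ is bounded on the form domain. Pairing with vectors
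in that domain, we see that $(H+1)^{-1/2}(H-\tau^2)e^{i\tau|X|}\Psi\to0$.
Thus $\spec H_\lambda=[0,\infty)$.

\subsection{The gap for the other types}\label{sec:gap}

We prove the following by induction on the rank $r$ of $\fg$, in the manner of the HVZ
theorem \cite{CFKS}. \emph{There is $\delta>0$ such that $H\ge\delta$ on $P_\lambda\cH$
for every $\lambda$ which is not $r$-admissible.} Gauge invariance is not imposed, and
$\fg$ may be a direct sum. The case $\fg=0$ is empty.

Let $\delta'\le1$ be a common constant for the finitely many algebras $\fl'$ of
Section~\ref{sec:osc}. Suppose that $\Psi_j\in C_0^\infty$ are normalized multiplets of
non-admissible types, possibly depending on $j$, with $\|\cQ\Psi_j\|\to0$.
We pass to subsequences freely.

\paragraph{Escape to infinity.}
By \cite[Lemma 2(c)]{HH}, $J_{st}=\sum_\alpha\{\cQ_\alpha,O^{st}_\alpha\}$ with
hermitian $O_\alpha^{st}$ linear in $X$ and in $\theta$. This is an operator identity,
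and its derivation uses neither the gauge constraint nor the choice of $\fg$.
As in \cite{HH}, let $H\psi=0$, $J_{st}\psi=c\psi$ and $\chi_R=\chi(|X|/R)$. Then
$$
 c\|\chi_R\psi\|^2=2\re\sum_\alpha
 \langle[\cQ_\alpha,\chi_R]\psi,O_\alpha^{st}\chi_R\psi\rangle\to0 ,
$$
because $|X||\nabla\chi_R|$ is bounded and its support moves to infinity.
So all zero modes are $G$-invariant.

Unit vectors in the multiplets $\Psi_j$ are bounded in $H^1_{\rm loc}$ by \eqref{IMS}.
Their weak limits are zero modes orthogonal to the invariant states, hence zero.
By Rellich's theorem, the mass of $\Psi_j$ in any fixed ball tends to zero.
Fix $\rho$ with $C_0\rho^{-2}\le\delta'/4$. By \eqref{IMS2} there are $Y_j\to\infty$
such that $\chi_j=\chi_{Y_j}$ satisfies
\begin{equation}\label{good}
 \|\cQ\chi_j\Psi_j\|^2<\tfrac12\delta'\|\chi_j\Psi_j\|^2 .
\end{equation}
By \eqref{classH} there are points $X_j$ with $|X_j-Y_j|\le\rho$ and $F(X_j)$ bounded.

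\paragraph{Clusters.}
Any sequence with bounded $F$ is, after gauge transformations and along a subsequence,
at bounded distance from $\ft^9$ (compare \cite{PS}). To see this, discard the central
part, if any, and suppose that the rest tends to infinity. Conjugate its largest
component $x_{j,s}$ into $\ft$, and let $x_{j,s}/|X_j|\to T\ne0$. On the orthogonal
complement of the centralizer of $T$, the map $\ad x_{j,s}$ is bounded below by
$c|X_j|$. So the components of $X_j$ in that complement are $O(|X_j|^{-1})$.
Dropping them leaves $F$ bounded, and we repeat the argument in the centralizer, which
has smaller dimension.

We may assume that each root, evaluated on the resulting sequence in $\ft^9$, either
stays bounded or tends to infinity. Let $\fz$ be the common kernel of the bounded roots,
and let $\fl=\fz\oplus\fl'$ be its centralizer. Since $X_j\to\infty$, we have
$k=\dim\fz\ge1$, and $\fl'$ has rank $r-k$. Gauge transformations preserve both the
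energy and the type. So we may assume that on the support of $\chi_j$,
\begin{equation}\label{region}
 X=b+\xi,\quad b\in\fz^9,\quad\xi\perp\fz^9,\quad|\xi|\le\rho',\quad
 R:=\min_{\fm_\nu\subset\fm}|b_\nu|\ge R_j,
\end{equation}
with $\rho'$ fixed and $R_j\to\infty$.

This region is $G$-invariant. Replace $\chi_j$ by the invariant Lipschitz function
$[\chi_j^2]_G^{1/2}$, whose squared gradient is at most $[|\nabla\chi_j|^2]_G$.
For a multiplet the two densities in \eqref{IMS} are invariant, so \eqref{good} is
preserved. We obtain a multiplet $\Phi$ of non-admissible type $\lambda$, supported in
\eqref{region}, with $\|\cQ\Phi\|^2<\frac12\delta'\|\Phi\|^2$.

\paragraph{The model with parameter $b$.}
Let $\tilde Q$ be $\cQ$ without the terms containing $p_b$. By \eqref{cliff},
$$
 H=-\Delta_b+\tfrac1{16}\sum_\alpha\tilde Q_\alpha^2+M,\qquad
 M=\tfrac i2\sum_{A\in\fz}f_{ABC}\,\xi_{sC}\,\theta_A\gamma^s\theta_B ,
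$$
where only $B,C\in\fm$ contribute. Let $\phi$ be the normalized restriction of $\Phi$
to a fixed $b$. As $-\Delta_b\ge0$, we reach a contradiction once we show that
\begin{equation}\label{fibre}
 \|\tilde Q\phi\|^2+\langle\phi,M\phi\rangle\ge\delta'-CR^{-1/4}.
\end{equation}
Constants may now depend on $\rho'$, but not on $b$ or $\lambda$. Since $M$ is bounded
on the support of $\phi$, we may assume $\|\tilde Q\phi\|\le C$.

Write $\xi=y+\zeta+w$ with $y\in(\fl')^9$, using Section~\ref{sec:osc} at the point $b$.
Omitting the bounded term $F(\xi)$ from $\tilde Q$ leaves a family whose mean square is
$h_b-\Delta_\zeta-\Delta_y$. Hence $\langle\phi,(h_b-\Delta_\zeta)\phi\rangle\le C$.
Let $\Pi$ project onto $\Omega_b$, and let $\Lambda$ project onto $|p_\zeta|\le R^{1/4}$.
The gap of $h_b$, the Gaussian form of $\Omega_b$ and the bound $|w|\le\rho'$ give
\begin{equation}\label{small}
 \|(1-\Pi)\phi\|+\||w|\phi\|\le CR^{-1/2},\qquad\|(1-\Lambda)\phi\|\le CR^{-1/4}.
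\end{equation}
Since $\Omega_b$ has definite fermion parity, $\Pi\theta_{\alpha B}\Pi=0$ for $B\in\fm$.
In particular $\langle\phi,M\phi\rangle=O(R^{-1/2})$.

Next, $F(y+\zeta)-F(y)$ takes values in $\fm$. This is clear for the mixed terms.
For the others, write $\zeta_s=[b_s,v]$ with $v\in\fm$. For $l\in\fl$,
$$
 l\cdot[\zeta_s,\zeta_t]=-v\cdot(\ad b_t)(\ad l)(\ad b_s)v=0,
$$
because a product of three commuting antisymmetric maps is antisymmetric.
Thus, on the support of $\phi$,
$$
 \tilde Q=Q^b+Q'+Q^\zeta+Z+O(|w|).
$$
Here $Q^\zeta$ contains the momenta $p_\zeta$, and $Z$ is a bounded function of
$(y,\zeta)$. Both are linear in the $\theta_B$ with $B\in\fm$.
We have $\Pi Q^b=0$, and $Q'$ commutes with $\Lambda\Pi$. For $u=\Lambda\Pi\phi$ we obtain
$$
 \Lambda\Pi\tilde Q\phi=Q'u+\Lambda\Pi(Q^\zeta+Z)(1-\Pi)\phi+O(R^{-1/2})
 =Q'u+O(R^{-1/4}),
$$
and $\|u\|=1-O(R^{-1/4})$.

Finally, $\phi$ is invariant under $G_b$. This group contains a conjugate of $\Gamma_k$,
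and it fixes $\Omega_b$ and every $\zeta$. So at almost every $\zeta$, the coefficient of
$\Omega_b$ in $u$ is $G_b$-invariant. By \eqref{frob} it involves only types $\mu$ of the
$\fl'$ model with $V_\lambda\subset\cK_k\otimes V_\mu$. No such $\mu$ is
$(r-k)$-admissible, because $\cK_k\otimes\cK_{r-k}=\cK_r$. By induction
$\|Q'u\|^2\ge\delta'\|u\|^2$. This proves \eqref{fibre} and completes the induction.

\section{The size of the gap}\label{sec:size}

By \eqref{adm}, the only $N\ge3$ with gapped sectors are $N=3$ and $N=4$, which we now
assume. For $m_a\ge0$ put
\begin{equation}\label{Edef}
\begin{split}
 \cE(m_1,m_2,m_3)&=\inf_{\sigma_a>0}\Big(\sum_{a=1}^3\frac{m_a^2}{\sigma_a}
 +\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3\Big),\\
 \cE_\lambda&=\cE(\lambda_{N-1},\lambda_N,\lambda_{N+1}).
\end{split}
\end{equation}
The function $\cE$ is symmetric, increasing, continuous and homogeneous of degree
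$\frac43$, with $\cE(m_1,m_2,0)=3(m_1m_2)^{2/3}$.

For $m_1\ge m_2\ge m_3>0$ the minimizer is unique, by strict convexity in
$\log\sigma_a$. It is ordered like $m$ and satisfies
\begin{equation}\label{omega}
 m_a=\omega_a\sigma_a,\qquad\omega_a^2=\sum_{b\ne a}\sigma_b,\qquad
 \partial_a\cE=2\omega_a .
\end{equation}
Hence $\omega_1\le\omega_2\le\omega_3\le\sqrt2\,\omega_2$. It follows that $\cE$ is
Schur concave. Being also increasing, it does not decrease when each of
$m_3$, $m_2+m_3$ and $m_1+m_2+m_3$ is increased or kept fixed \cite[3.A.4, 3.A.8]{MO}.
Euler's relation gives
\begin{equation}\label{logE}
 0\le\partial_a\log\cE\le2/m_2 .
\end{equation}
Below we write $Z_a=x_{2a-1}+ix_{2a}$ for $a=1,\dots,4$.

\subsection{Classical part}

For every $X\in\mathfrak{su}(N)^9$,
\begin{equation}\label{Vbound}
 2V(X)\ge\frac{|X|^4}{N-1}-\sum_{s,t}(x_s\cdot x_t)^2 .
\end{equation}
Indeed, let $X_s=x_{sA}T_A$ and $\mathsf M=\sum_sX_s\otimes X_s$. Let $\mathsf M_-$ be the
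restriction of $\mathsf M$ to antisymmetric tensors. Then
$\sum_{s,t}\tr X_sX_tX_sX_t=\tr\mathsf M^2-2\tr\mathsf M_-^2$, so
$$
 \tfrac12V=\tr\Big(\sum_sX_s^2\Big)^2+2\tr\mathsf M_-^2-\tr\mathsf M^2 .
$$
Here $\tr\sum_sX_s^2=\frac12|X|^2$, $\tr\mathsf M_-=-\frac14|X|^2$ and
$\tr\mathsf M^2=\frac14\sum_{s,t}(x_s\cdot x_t)^2$. Applying Cauchy--Schwarz to the first
two traces, in dimensions $N$ and $N(N-1)/2$, gives \eqref{Vbound}.

Now let $(X,p)$ be a point of phase space for which the $Z_a$ are orthogonal in the
hermitian product. Let $z_1\ge\dots\ge z_4$ be the numbers $|Z_a|^2$. Let
$j_1\ge\dots\ge j_4$ be the numbers $|x_{2a-1}\cdot p_{2a}-x_{2a}\cdot p_{2a-1}|$, and
put $z_5=j_5=0$. We claim that
\begin{equation}\label{classical}
 |p|^2+V(X)\ge\cE(j_{N-1},j_N,j_{N+1}).
\end{equation}
We may assume $j_N>0$, so that $z_N>0$. Put $y=z_{N-1}$, $u=z_N+z_{N+1}$ and
$\sigma^{-1}=z_{N-2}^{-1}+y^{-1}$. By Cauchy--Schwarz and rearrangement, with $0/0$ read
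as $0$,
$$
 |p|^2\ge\sum_a\frac{j_a^2}{z_a}
 \ge\frac{j_{N-1}^2}{\sigma}+\frac{j_N^2}{z_N}+\frac{j_{N+1}^2}{z_{N+1}} .
$$
It remains to show that $V\ge\sigma u+z_Nz_{N+1}$.

Set $x_9=0$, and shrink the $Z_a$ so that the squared lengths become
$t_a=\min(z_a,y+u)$. This does not increase $V$. Afterwards, in the Hilbert--Schmidt norm,
$\sum_{s,t}(x_s\cdot x_t)^2=\|\re\sum_aZ_aZ_a^\dagger\|^2\le\sum_at_a^2$.
For $a\le N-2$ write $t_a=y+u-d_a$, so that $0\le d_a\le d:=d_{N-2}\le u$.
Then \eqref{Vbound} gives
$$
 V\ge yu+z_Nz_{N+1}-\Theta,\qquad
 \Theta=\frac12\Big(\sum_ad_a^2-\frac{(\sum_ad_a)^2}{N-1}\Big).
$$
If $d=0$ we are done. Otherwise $y-\sigma=y^2/(2y+u-d)$. Since
$d(2y+u-d)\le(y+u/2)^2$ and $d\le u$,
$$
 (y-\sigma)u\ge\frac{y^2d^2}{(y+u/2)^2}.
$$
For $N=3$ we have $u\le2y$, so the right side is at least $d^2/4=\Theta$.
For $N=4$ we have $u\le y$, so it is at least $4d^2/9$, while
$\Theta=\frac13(d_1^2-d_1d_2+d_2^2)\le d^2/3$. This proves \eqref{classical}.

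\subsection{Lower bound}

Let $\lambda_N$ be large, and take a copy of $V_\lambda$ in $C_0^\infty$ with energy
$E\le\cE_\lambda$. If there is none, the bound \eqref{lower} below already holds.
Let $\mathfrak u(4)$ be the centralizer of $\sum_aJ_{2a-1,2a}$, and let $W$ be the
$\mathfrak u(4)$-module generated by the highest weight vector. The weights of $W$ lie in
the convex hull of the permutations of $\lambda$.

Let $\Psi=(\psi_i)$ be an orthonormal basis of $W$. Apply \eqref{IMS2} with
$\rho=\lambda_N^{1/3}\cE_\lambda^{-1/2}$. It gives a normalized multiple $\phi$ of some
$\chi_Y\Psi$ with
$$
 \|\cQ\phi\|^2\le E+C\lambda_N^{-2/3}\cE_\lambda .
$$
Let $J$ be a hermitian generator of $\mathfrak u(4)$. In $\langle\phi,J\phi\rangle$ the
term with a derivative of $\chi_Y$ is imaginary and drops out. Hence
$\langle\phi,J\phi\rangle=\tr_W(\varrho J)$, where the density matrix $\varrho$ is
proportional to $(\langle\psi_i,\chi_Y^2\psi_k\rangle)$.

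Rotate the coordinates by an element of $\mathrm U(4)$ so that the vectors $Z_a$ of
$\bar X$ are orthogonal. The vector $\lambda'=(\langle J_{2a-1,2a}\rangle)_a$ is a convex
combination of weights of $W$. After ordering it,
$\sum_{a\ge i}\lambda_a'\ge\sum_{a\ge i}\lambda_a$ for every $i$.
Therefore $\cE_{\lambda'}\ge\cE_\lambda$ and $\lambda_N'\ge\lambda_N/2$.

By \eqref{classJ}, the numbers $j_a$ of $(\bar X,\bar p)$ differ from $\lambda_a'$ by
$O(\lambda_N^{1/3})$. So \eqref{classical} and \eqref{logE} give
$|\bar p|^2+V(\bar X)\ge(1-C\lambda_N^{-2/3})\cE_\lambda$.
Since $\cE_\lambda\ge3\lambda_N^{4/3}$, we have $\rho^2\le\lambda_N^{-2/3}$, and
\eqref{classH} yields
\begin{equation}\label{lower}
 \inf\spec H_\lambda\ge(1-C\lambda_N^{-2/3})\,\cE_\lambda .
\end{equation}

\subsection{Upper bound}

We apply \eqref{upper} with $\fl'=\mathfrak{su}(2)$ and $k=N-2$. For $N=3$ let $a$
consist of a double point and a simple point. For $N=4$ let it consist of a double point
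and two simple points forming a scalene triangle. In both cases the stabilizer is
$L\times\Gamma_k$.

Given any $\lambda$, put $\mu_2=\lambda_N-\epsilon$ and $\mu_4=0$. Let $\mu_1$ and
$\mu_3$ be the least nonnegative integers of the parity of $\mu_2$ with
$\mu_1\ge\lambda_{N-1}-\epsilon$ and $\mu_3\ge\lambda_{N+1}-\epsilon$.
Add to $\mu$ the first weight in \eqref{F1} if $\epsilon=0$, and the third if
$\epsilon=\frac12$. Restricting the result shows that $\cF_1\otimes V_\mu$ contains the
$\Spin(8)$ type $(\lambda_{N-1},\lambda_N,\max(\lambda_{N+1},\epsilon),\epsilon)$.
For $N=3$ this type occurs in $V_\lambda$. For $N=4$ it shares with $V_\lambda$ the
$\Spin(7)$ type $(\lambda_3,\lambda_4,\epsilon)$, and the second factor $\cF_1$ has a
$\Spin(7)$ invariant vector. By \eqref{frob}, $V_\lambda\subset\cK_k\otimes V_\mu$.

We now construct $\SU(2)$ states of type $\mu$. With the bilinear product on
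$\mathbb C^3$, let $\cP_i=\det(Z_a\cdot Z_b)_{a,b\le i}$ and
$$
 \cP=\cP_1^{(\mu_1-\mu_2)/2}\,\cP_2^{(\mu_2-\mu_3)/2}\det(Z_1,Z_2,Z_3)^{\mu_3}.
$$
(Powers of $\cP_2$ were used in \cite{OAI2}.) This is a gauge invariant harmonic
polynomial and a highest weight vector of weight $\mu$. The $\SU(2)$ fermion space
contains a $\Spin(9)\times\SU(2)$ invariant unit vector $\eta$ \cite{origin}.
So $\cP\eta$ times an invariant cutoff is a physical state of type $\mu$.
By \eqref{upper}, \emph{every $H_\lambda$ has nonempty essential spectrum}.

Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the three largest eigenvalues of
$(x_s\cdot x_t)$. For $\SU(2)$ we have $V=\sum_{a<b}\sigma_a\sigma_b$.
By Takagi's factorization, a $\mathrm U(i)$ rotation makes $(Z_a\cdot Z_b)_{a,b\le i}$
diagonal and nonnegative. It then equals its real part, which is at most
$(x_{2a-1}\cdot x_{2b-1})_{a,b\le i}$. Hence $|\cP_i|\le\sigma_1\cdots\sigma_i$, and
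\begin{equation}\label{Pbound}
 |\cP|^2\le\sigma_1^{\mu_1}\sigma_2^{\mu_2}\sigma_3^{\mu_3}.
\end{equation}
Equality holds if $x_1,x_3,x_5$ are orthogonal with decreasing lengths and the other
$x_s$ vanish.

Let $\ell=\lambda_N\to\infty$ with $\lambda_{N-1}/\lambda_N$ bounded. It suffices to treat
subsequences along which $(\mu_1,\mu_2,\mu_3)/\ell\to m$. Let $\sigma^*$ and $\omega$ be
as in \eqref{omega} for this $m$, with $\sigma_3^*=0$ if $m_3=0$. Take
$$
 \psi=\cP\,e^{-\varphi}\eta,\qquad
 \varphi=\tfrac12\ell^{1/3}\sum_a\omega_a\sigma_a .
$$
This function is locally Lipschitz with Gaussian decay, so it lies in the form domain.
Since $\cP$ is harmonic,
$$
 \|\nabla\psi\|^2=\int|\nabla\varphi|^2|\psi|^2
 =\ell^{2/3}\int\sum_a\omega_a^2\sigma_a\,|\psi|^2 .
$$

Rescale $X$ by $\ell^{1/3}$. By \eqref{Pbound}, the density $|\psi|^2$ is then, up to a
constant, at most $\exp\sum_a(\mu_a\log\sigma_a-\ell\omega_a\sigma_a)$.
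The function $\sum_a(m_a\log\sigma_a-\omega_a\sigma_a)$ has its unique maximum $f^*$ at
$\sigma^*$. Outside any neighbourhood of $\sigma^*$, the density is therefore at most
$e^{\ell(f^*-c-c|X|^2)}$ for some $c>0$ and large $\ell$.
Integrating near a point of equality in \eqref{Pbound}, with $\sigma$ close to $\sigma^*$
and $\sigma_3>0$, shows that the total mass is at least $e^{\ell(f^*-o(1))}$.
So all moments of $\sigma$ converge to their values at $\sigma^*$.
As $\langle H_F\rangle=O(\ell^{1/3})$, the energy of $\psi$ is $\ell^{4/3}(\cE(m)+o(1))$.
Approximating $\psi$ in $C_0^\infty$ and using \eqref{upper}, we get
\begin{equation}\label{upper2}
 \inf\spec_{\rm ess}H_\lambda\le(1+o(1))\,\cE_\lambda .
\end{equation}

\section{Result}\label{sec:result}

Sections~\ref{sec:charge}--\ref{sec:size} prove the following.

\begin{thm}\leavevmode
\begin{enumerate}
\item[(a)] For every $N\ge2$, the supercharge $\hat Q_D$, which is unitarily equivalent
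to $Q_D$ by a dilation, satisfies
$$
 H=\big\{[\hat Q_D]_{16},[\hat Q_D]_{16}^\dagger\big\}\quad\text{on }\cH_{\rm phys}.
$$
A state $\Psi\in\cH_{\rm inv}$ has zero energy if and only if $P_{16}\hat Q_D\Psi=0$.
The equation $H_D'\Psi=0$ has no nonzero solution in $\cH_{\rm inv}$.

\item[(b)] For every $N\ge2$, let $h$ be an $m$-dimensional truncation \eqref{trunc}
which is bounded below on physical states. If $[h]_G$ is, after a dilation, a positive
multiple of $-\Delta+V+\kappa H_F$, then
$$
 |\kappa|\le\tfrac14\sqrt{m+7}.
$$
Equality is attained for each $m=1,\dots,9$. In particular, $[h]_G=H$ requires $m=9$.

\item[(c)] For every $N\ge3$ there is $\delta_N>0$ such that
$$
 \begin{array}{ll}
 \spec H_\lambda=[0,\infty)&\text{if }\lambda_N+\lambda_{N+1}\le2(N-1),\\[2pt]
 \spec H_\lambda\subset[\delta_N,\infty)&\text{otherwise.}
 \end{array}
 $$
No $H_\lambda$ has purely discrete spectrum.

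\item[(d)] For $N=3,4$ and $\lambda_N>0$, with $\cE_\lambda$ as in \eqref{Edef},
$$
 \inf\spec H_\lambda\ge(1-C\lambda_N^{-2/3})\,\cE_\lambda .
$$
If $\lambda_N\to\infty$ with $\lambda_{N-1}/\lambda_N$ bounded, then both
$\inf\spec H_\lambda$ and $\inf\spec_{\rm ess}H_\lambda$ are asymptotic to $\cE_\lambda$.
\end{enumerate}
\end{thm}

Thus the gapped sectors are those with $\lambda_3+\lambda_4\ge5$ for $\SU(3)$ and those
with $\lambda_4\ge\frac{13}2$ for $\SU(4)$, and there are none for $N\ge5$.
For $\SU(4)$ the asymptotic gap in (d) is $3(\lambda_3\lambda_4)^{2/3}$.

By (c), the argument of \cite{OAI2}, which obtains positive eigenvalues from $\Spin(9)$
sectors with compact resolvent, is confined to $N=2$. By (d), in the regime stated there,
an eigenvalue below the continuum of $H_\lambda$ would have binding energy
$o(\cE_\lambda)$. We have not decided whether such eigenvalues exist.

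\begin{thebibliography}{99}

\bibitem{dWHN} B. de Wit, J. Hoppe, H. Nicolai,
\emph{On the quantum mechanics of supermembranes}, Nucl. Phys. B305 (1988) 545.

\bibitem{BFSS} T. Banks, W. Fischler, S. H. Shenker, L. Susskind,
\emph{M theory as a matrix model: a conjecture}, Phys. Rev. D55 (1997) 5112.

\bibitem{dWLN} B. de Wit, M. L\"uscher, H. Nicolai,
\emph{The supermembrane is unstable}, Nucl. Phys. B320 (1989) 135.

\bibitem{OAI1} OpenAI, \emph{The unique threshold bound state of the SU(N) BFSS model},
preprint, September 2026, github.com/openai/math.

\bibitem{HLT} J. Hoppe, D. Lundholm, M. Trzetrzelewski,
\emph{Spin(9) average of SU(N) matrix models I. Hamiltonian}, arXiv:0809.5271.

\bibitem{Hoppe3} J. Hoppe, \emph{On the construction of zero energy states in
supersymmetric matrix models III}, arXiv:hep-th/9711033.

\bibitem{octonionic} J. Hoppe, D. Lundholm, M. Trzetrzelewski,
\emph{Octonionic twists for supermembrane matrix models}, arXiv:0803.1316.

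\bibitem{OAI2} OpenAI, \emph{Positive eigenvalues of the relative SU(2) BFSS
Hamiltonian}, preprint, October 2026, github.com/openai/math.

\bibitem{BL} K. Bajaj, H. W. Lin, \emph{Solving the SU(2) BFSS model}, arXiv:2611.14512.

\bibitem{SZ} S. Sanjurjo, T. Zikopoulos,
\emph{Bound states of two D0-branes and the three-graviton coupling}, arXiv:2611.17325.

\bibitem{BIC} \emph{Bound states in the continuum}, arXiv:2612.45589, Section 6.

\bibitem{Qi} M. Qi, \emph{The matrix in pieces: complete BFSS scattering at finite rank},
arXiv:2611.31649.

\bibitem{FGHHY} J. Fr\"ohlich, G. M. Graf, D. Hasler, J. Hoppe, S.-T. Yau,
\emph{Asymptotic form of zero energy wave functions in supersymmetric matrix models},
Nucl. Phys. B567 (2000) 231.

\bibitem{SS} S. Sethi, M. Stern, \emph{Invariance theorems for supersymmetric Yang--Mills
theories}, Adv. Theor. Math. Phys. 4 (2000) 487.

\bibitem{HH} D. Hasler, J. Hoppe, \emph{Zero energy states of reduced super Yang--Mills
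theories in $d+1=4,6$ and $10$ dimensions are necessarily Spin(d) invariant},
arXiv:hep-th/0211226.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon,
\emph{Schr\"odinger Operators}, Springer, 1987, Chapter 3.

\bibitem{GW} R. Goodman, N. R. Wallach,
\emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem{PS} C. Pearcy, A. Shields, \emph{Almost commuting matrices},
J. Funct. Anal. 33 (1979) 332.

\bibitem{MO} A. W. Marshall, I. Olkin,
\emph{Inequalities: Theory of Majorization and Its Applications}, Academic Press, 1979.

\bibitem{origin} J. Hoppe, D. Lundholm, M. Trzetrzelewski,
\emph{Construction of the zero-energy state of SU(2)-matrix theory: near the origin},
arXiv:0809.5270.

\end{thebibliography}

\end{document}
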